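\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title{Uniform Powers of Mapping Classes and Right-Angled Artin Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every surface of finite type and every $k$ there is an integer $N$ such that the $N$-th powers of any $k$ mapping classes lie in a right-angled Artin subgroup of the mapping class group.
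Nothing is assumed about the Nielsen--Thurston types, the dilatations or the relative position of the mapping classes.
We also prove that $N$ must depend on $k$ when the complexity of the surface is at least two.
These results settle Koberda's question on uniform exponents, in the sense of containment in a right-angled Artin subgroup.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and Main Theorem}

Let $\Sigma$ be an orientable surface of genus $g$ with $p$ punctures and complexity $\xi=\xi(\Sigma)=3g+p-3\ge2$. (In complexity one the mapping class group is virtually free.)
We write $\Mod(\Sigma)$ for its mapping class group and $T_c$ for the Dehn twist about a curve $c$.
The right-angled Artin group $A(\Gamma)$ of a finite graph $\Gamma$ has one generator for each vertex and one commutation relation for each edge.

Koberda \cite{Kob} proved that high powers of finitely many mapping classes always lie in a right-angled Artin subgroup of $\Mod(\Sigma)$.
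His exponent depends on the mapping classes, and he asked whether it can be made to depend on the surface alone \cite[Question 1.16]{Kob}.
We show that it need only depend on the surface and on the number of mapping classes.

\begin{theorem}[Main theorem]\label{thm:main}
For every $k$ there is a positive integer $N=N(\Sigma,k)$ with the following property.
For all $f_1,\dots,f_k\in\Mod(\Sigma)$ there are a graph $\Gamma$ with at most $k\xi(\xi+2)$ vertices and an injective homomorphism $A(\Gamma)\to\Mod(\Sigma)$ whose image contains $f_1^N,\dots,f_k^N$.
Each vertex is sent to a mapping class supported in a connected subsurface, and two vertices are adjacent exactly when these subsurfaces are disjoint.
\end{theorem}

The dependence on $k$ cannot be removed.

\begin{theorem}\label{thm:neg}
For every $N\ge1$ there is a finite set $\mathcal F$ of curves on $\Sigma$ such that no right-angled Artin subgroup of $\Mod(\Sigma)$ contains $\{T_c^N\mid c\in\mathcal F\}$.
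\end{theorem}

\begin{remark}
Koberda phrases his question in terms of groups \emph{enveloped} by a right-angled Artin subgroup, meaning generated by elements of its clique subgroups. This is stronger than containment.
Theorem \ref{thm:neg} therefore answers the question negatively as it was posed.
Theorem \ref{thm:main} asserts containment only, and we do not estimate $N$.
\end{remark}

\begin{corollary}
With $N$ as in Theorem \ref{thm:main}, the group $\langle f_1^N,\dots,f_k^N\rangle$ is linear over $\ZZ$ and residually torsion-free nilpotent. Any two of its elements commute or generate a free group of rank two.
\end{corollary}

\begin{proof}
These properties hold for right-angled Artin groups \cite{HsW,DK,Bau} and pass to subgroups.
\end{proof}

\begin{corollary}\label{cor:free}
For every $k$ there is $N$ such that the $N$-th powers of any $k$ pseudo-Anosov mapping classes of $\Sigma$ generate a free group.
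\end{corollary}

This is proved in Remark \ref{rem:free}.

Clay--Leininger--Mangahas \cite{CLM} and Runnels \cite{Run} proved versions of Koberda's theorem by means of subsurface projections, and Oh--Park \cite{OP} treated hierarchically hyperbolic groups.
For Dehn twists about curves meeting pairwise at most $I\ge2$ times, Seo \cite{Seo} obtained the exponent $I^2+I+3$, and Runnels obtained one linear in $I$.
These exponents depend on the relative position of the mapping classes.
This is unavoidable if the given powers are to be the vertex generators, as the curves $a$, $b$, $T_a^Nb$ show.

Uniform exponents were known for two pseudo-Anosov mapping classes by Fujiwara \cite{Fuj}, for two pure braids by Leininger--Margalit \cite{LM}, and for twists about sparse families of curves by Funar \cite{Fun}.
Dahmani \cite{Dah} and Clay--Mangahas--Margalit \cite{CMM} described normal closures of high powers.

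Our proof changes the generators by minimizing a length, as in the Nielsen methods of Kapovich--Weidmann \cite{KW} and Arzhantseva \cite{Arz}, and then plays ping-pong as in \cite{Kob,CLM,Run}.
The main difficulty is that the axis of one generator may follow arbitrarily long words in the others.
This is controlled by Theorem \ref{thm:overlap}, which was suggested by the bounds for $w$-cycles in free groups of Louder--Wilton \cite{LW} and Helfer--Wise \cite{HW}.

\subsection{Domains and a Subgroup of Finite Index}

A \emph{domain} is an isotopy class of connected essential subsurfaces which are annuli or have positive complexity. The surface $\Sigma$ is a domain.
We write $\partial Y$ for the multicurve bounding $Y$, or for the core of $Y$ if it is an annulus.
Two distinct domains are disjoint, nested or overlapping. An annulus about a boundary curve of $Y$ counts as disjoint from $Y$.
A multicurve \emph{cuts} $Y$ if it cannot be isotoped off $Y$.
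Markings are complete and clean \cite{MM2}, and they cut every domain.

Fix a normal subgroup $M\le\Mod(\Sigma)$ of finite index $n_0$ which fixes the punctures, acts trivially on $H_1(\Sigma;\ZZ/3)$, and preserves the colouring in (P8) below.
By Ivanov \cite{Iva}, $M$ is torsion-free, and an element of $M$ preserving a multicurve preserves its components and its complementary components.
For a non-annular domain $Y$, let $M_Y$ be the group of restrictions of elements of $\Stab_M(Y)$ to $Y$, with boundary curves regarded as punctures.
This group is torsion-free as well.
Hence an element of $M$ fixing curves which fill $Y$ restricts to the identity on $Y$.

\subsection{The Proof of Theorem \ref{thm:main}}

\begin{definition}
A \emph{root} is a mapping class $a$, supported in a non-annular domain $Y_a$, whose restriction is pseudo-Anosov and generates the stabilizer in $M_{Y_a}$ of its pair of laminations. (This stabilizer is torsion-free and virtually cyclic, hence cyclic.)
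An \emph{atom} is a root or a Dehn twist.

Given multiples $n,N$ of $n_0$, put $\hat a=a^n$ for a twist and $\hat a=a^N$ for a root.
For a finite set $\mathcal A$ of atoms let $G(\mathcal A)=\langle\hat a\mid a\in\mathcal A\rangle\le M$.
The \emph{weight} of $\mathcal A$ is the number of twists plus $\xi+1$ times the number of roots.
We call $\mathcal A$ \emph{minimal} if $G(\mathcal A)$ is not contained in $G(\mathcal A')$ for any $\mathcal A'$ of smaller weight.
\end{definition}

Subsets of minimal sets are minimal.

\begin{theorem}\label{thm:tech}
For every $k$ there are $n$ and $N$, with $n\mid N$, such that the following holds.
If $\mathcal A$ is a minimal set of at most $k$ atoms, then $G(\mathcal A)$ is a right-angled Artin group on at most $k$ generators.
Each generator is supported in a translate of the support of an atom of $\mathcal A$, and two generators are adjacent exactly when these domains are disjoint.
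\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $n,N$ from Theorem \ref{thm:tech} for the integer $k\xi(\xi+2)$.
Each $f_i^{n_0}$ lies in $M$, so it is a product of powers of commuting atoms, at most $\xi$ of each kind.
Thus all $f_i^{n_0N}$ lie in a group $G(\mathcal A)$ with $\mathcal A$ of weight at most $k\xi(\xi+2)$.
Choose such an $\mathcal A$ of least weight. It is minimal, and Theorem \ref{thm:tech} gives the result with the exponent $n_0N$.
\end{proof}

\subsection{Guide to Readers}

Section \ref{sec:proj} collects the facts we need about subsurface projections.
Section \ref{sec:schottky} introduces Schottky systems, which generate right-angled Artin groups.
Section \ref{sec:overlap} is the core of the paper. It shows that an orbit of such a group projects to only boundedly many periods of any pseudo-Anosov axis, up to the symmetries of the axis.
Section \ref{sec:twist} proves Theorem \ref{thm:tech} for twists, and Section \ref{sec:induction} adds the roots one at a time.
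Theorem \ref{thm:neg} is proved in Section \ref{sec:neg}.

\section{Subsurface Projections}\label{sec:proj}

The letter $C$ denotes a constant depending only on $\Sigma$, and $K$ denotes one depending only on $\Sigma$ and $k$. Both may grow from line to line.
The words \emph{bounded}, \emph{near} and \emph{close}, and the sign $\doteq$, refer to a constant $C$.
We write $\CC(Y)$ for the curve graph of $Y$, $\pi_Y$ for the projection to it, and $d_Y$ for the distance between projections.
Below, $\mu$ and $\nu$ are multicurves or markings.

\begin{enumerate}
\item[(P1)] The graphs $\CC(Y)$ are uniformly hyperbolic. Disjoint multicurves cutting $Y$ have close projections \cite{MM1,MM2}.
\item[(P2)] If $Y,Z$ overlap and $\mu$ cuts both, then $d_Y(\partial Z,\mu)$ or $d_Z(\partial Y,\mu)$ is bounded \cite{Beh}.
\item[(P3)] If $Z\subsetneq Y$ and a geodesic from $\pi_Y\mu$ to $\pi_Y\nu$ does not come near $\partial Z$, then $\mu,\nu$ cut $Z$ and $d_Z(\mu,\nu)$ is bounded \cite{MM2}. The same holds for rays ending at pseudo-Anosov laminations.
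\item[(P4)] Let $g$ be supported in a union of pairwise disjoint domains, each disjoint from $Y$. If $Y$ is non-annular, $g$ acts trivially on $\CC(Y)$. If $Y$ is an annulus whose core bounds none of these domains, then $d_Y(\mu,g\mu)$ is bounded. Indeed, the lift of $g$ to the annular cover which fixes the core fixes a ray from the core to each boundary circle; cf.\ \cite[Lemma 3.1]{Run}.
\item[(P5)] $\Mod(\Sigma)$ acts properly and cocompactly on the marking graph, and two markings whose projections are all close are close \cite{MM2}. For a marking $x$ and a multicurve $\sigma$ there is a marking containing $\sigma$ whose projections to the domains not cut by $\sigma$ are close to those of $x$ \cite{Beh}. We call it the \emph{gate} of $x$ at $\sigma$.
\item[(P6)] For every $D$ there is $P$ with the following property. If $x,x'$ are markings and $P$ distinct subdomains $Z$ of $Y$ have $d_Z(x,x')\ge C$, then one of them is properly nested in a domain $W\subseteq Y$ with $d_W(x,x')\ge D$ \cite[Lemma 2.5]{BHS}.
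\item[(P7)] For non-annular $Y$, the group $M_Y$ acts acylindrically on $\CC(Y)$ \cite{Bow}. Pseudo-Anosov elements have geodesic quasi-axes, and their translation lengths have a positive lower bound \cite{MM1,MM2}. There is $A=A(\Sigma)$ such that two axes with translation lengths $\tau\ge\tau'$ either have the same endpoints or project to each other with diameter at most $A\tau$ \cite[Section 2.3]{Fuj}.
\item[(P8)] The domains are partitioned into finitely many colours, preserved by a subgroup of finite index, so that distinct domains of one colour overlap. For each colour there is a hyperbolic space $\mathcal X$ with an $M$-action, containing totally geodesic copies of the graphs $\CC(Y)$ of that colour, and an equivariant map $\psi$ from markings to $\mathcal X$. The nearest point projections of $\psi(x)$ and $\CC(Y')$ to $\CC(Y)$ are close to $\pi_Y(x)$ and $\pi_Y(\partial Y')$ \cite{BBF}. The product of the maps $\psi$ is a quasimedian quasi-isometric embedding \cite[Theorem 3.1]{HP}.
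\end{enumerate}

\begin{lemma}\label{lem:proper}
Let $\sigma$ be a multicurve, $\mu$ a curve, and $z$ a curve crossing $\sigma$.
Only boundedly many curves $z'\in\Stab(\sigma)z$ have the following property: every domain $W$ cut by $z'$ but not by $\sigma$ is cut by $\mu$, and $d_W(z',\mu)\le C$.
\end{lemma}

\begin{proof}
Let $x$ be the gate at $\sigma$ of a marking containing $\mu$.
If $gz$ has the property, with $g\in\Stab(\sigma)$, then $x_g=g^{-1}x$ contains $\sigma$ and is close to $z$ in every domain cut by $z$ but not by $\sigma$.
Let $R$ be the subsurface filled by $z$ and the components of $\sigma$ that it crosses, and put $\sigma'=\sigma\cup\partial R$.
A domain cut by $\sigma'$ but not by $\sigma$ is cut by $z$, and there $x_g$, $z$ and $\partial R$ have close projections.
So $x_g$ is close to its gate $y_g$ at $\sigma'$.

Consider the complementary components of $\sigma'$ and the annuli about its curves.
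Each is either missed by $z$, or has all of its subdomains cut by $z$.
The group $Q$ generated by the mapping classes supported in those of the first kind fixes $z$ and $\sigma'$.
Fix one admissible $g_0$.
For any admissible $g$, cocompactness gives $q\in Q$ such that $qy_{g_0}$ and $y_g$ are close in all subdomains of the first kind.
In subdomains of the second kind both are close to $z$, and in the remaining domains both are close to $\sigma'$.
By (P5), $gqg_0^{-1}$ moves $x$ a bounded distance, so it belongs to a set of bounded size.
It sends $g_0z$ to $gz$.
\end{proof}

\section{Schottky Systems}\label{sec:schottky}

Fix $\kappa$ much larger than the constants in (P1)--(P4).
In this section $L\ge L_*$, where $L_*=L_*(\Sigma)$ exceeds all the constants that arise in Sections \ref{sec:schottky} and \ref{sec:overlap}.

\begin{definition}\label{def:schottky}
Let $g_1,\dots,g_r\in M$ be supported in domains $Y_1,\dots,Y_r$, no annulus being repeated.
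The \emph{letters} are the symbols $s=g_i^{\pm1}$, and $Y_s=Y_i$.
Suppose each letter has an oriented geodesic $I_s\subset\CC(Y_s)$ of length $L$, its \emph{corridor}, and that $I_{s^{-1}}$ is the reverse of $s^{-1}I_s$.
Let $\phi_s(\mu)\in[0,L]$ be the largest coordinate of a nearest point projection of $\pi_{Y_s}(\mu)$ to $I_s$, and put $\phi_s(\mu)=0$ if $\mu$ does not cut $Y_s$.

These data form a \emph{Schottky system} if
\[\min\{\phi_s(\mu),\phi_{s'}(\mu)\}\le\kappa\]
for all $\mu$ whenever $s\ne s'$ and $Y_s,Y_{s'}$ are not disjoint.
We call $\mu$ \emph{inner} if $\phi_s(\mu)\le\kappa$ for all $s$.

A subgroup $H\le M$ is \emph{$m$-tame} (with length $L$) if, for any $m$ markings, $H$ is generated by a Schottky system with $r\le k$ for which each of the markings has an inner $H$-translate.
\end{definition}

A multicurve contained in an inner marking is inner.
Conjugating the system by an element of $H$, we may assume that one chosen marking is itself inner.
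We record three observations.
\begin{enumerate}
\item[(a)] If $\mu$ cuts $Y_s$, then $\phi_s(s\mu)\doteq L-\phi_{s^{-1}}(\mu)$.
\item[(b)] Each $\partial Y_{s'}$ is inner. To see this, complete it to a marking with $\phi_{s'}\doteq L$.
\item[(c)] If $\phi_{s'}(\mu)$ is large and $Y_s$ is not disjoint from $Y_{s'}$, then $\mu$ cuts $Y_s$. Indeed, either $Y_{s'}\subseteq Y_s$, or $\mu$ crosses $\partial Y_s$ by (b).
\end{enumerate}

Let $\Gamma$ be the disjointness graph of the $Y_i$.
Every nontrivial $h\in A(\Gamma)$ has a reduced expression $h=B_1\cdots B_q$ in which each block $B_i$ is a product of powers of distinct commuting generators, and each generator of $B_i$ fails to commute with some generator of $B_{i+1}$.
This is a form of Koberda's central form \cite{Kob}.
A letter of $B_i$ is \emph{principal} unless it is a twist about a boundary curve of the support of another letter of $B_i$.
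A \emph{chain} is a choice of principal letters $s_i$ of $B_i$ such that $s_i$ and $s_{i+1}$ do not commute in $A(\Gamma)$.
Chains exist. Indeed, if a non-principal letter of $B_{i+1}$ fails to commute with $s_i$, then so does the letter whose support it bounds.

\begin{lemma}\label{lem:chain}
If $s_1,\dots,s_q$ is a chain and $\mu$ is inner and cuts $Y_{s_q}$, then $\phi_{s_i}(B_i\cdots B_q\mu)\doteq L$ for every $i$.
In particular, if an inner marking exists, then $A(\Gamma)\to M$ is injective.
\end{lemma}

\begin{proof}
Use downward induction and put $\nu=B_{i+1}\cdots B_q\mu$.
By (c) and the Schottky condition, or by hypothesis if $i=q$, the element $\nu$ cuts $Y_{s_i}$ and $\phi_{s_i^{-1}}(\nu)\le\kappa$.
By (a), $\phi_{s_i}(s_i\nu)\doteq L$.
Hence $\phi_{s_i^{-1}}(s_i\nu)\le\kappa$ again, and the same estimate holds for every positive power of $s_i$.
The rest of $B_i$ changes $\phi_{s_i}$ boundedly, by (P4).
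The errors do not accumulate, since each step starts from the bound $\kappa$.
\end{proof}

The proof uses only the chain, so it applies to the inverse word as well.
Let $P_\mu$ be the subgroup generated by the letters whose supports are not cut by $\mu$. It fixes $\mu$.
If $h\ne1$ is shortest in $hP_\mu$, then $\mu$ cuts the supports of all letters of $B_q$. Lemma \ref{lem:chain} therefore gives:
\begin{equation}\label{eq:inner}
\text{if $\mu$ and $h\mu$ are both inner, then }h\in P_\mu.
\end{equation}

For a multicurve $\sigma$ and a curve $z$, write $z\lhd_\sigma\nu$ if $z$ crosses $\sigma$ and the following holds.
Whenever $\partial W$ is disjoint from $\sigma$ and crosses $z$, the domain $W$ is cut by $\nu$ and $d_W(z,\nu)\le C$.
Here $C$ is the constant provided by the next proof.

\begin{proposition}\label{prop:tame}
Let $H$ be $2$-tame and let $\sigma$ be a multicurve.
\begin{enumerate}
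\item $\Stab_H(\sigma)$ is a product of commuting subgroups $H_W$, with $H_W$ supported in $W$. Here $W$ runs over the annuli about the curves of $\sigma$ and its complementary domains. For non-annular $W$, the group $H_W$ acts faithfully on $\CC(W)$.
\item For each $\mu$ there are $\mu_0\in H\mu$ and a set $\mathcal Z$ of at most $2k$ curves with the following property. For every $\nu\in H\mu$ there is $u\in\Stab_H(\sigma)$ such that $u\nu=\mu_0$, or $z\lhd_\sigma u\nu$ for some $z\in\mathcal Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Choose a system in which $\sigma$ lies in an inner marking $x$.
By \eqref{eq:inner}, $\Stab_H(\sigma)=P_\sigma$. Let $H_W$ be generated by the letters with $Y_s\subseteq W$.
For non-annular $W$, an element of $H_W$ acting trivially on $\CC(W)$ is a multitwist about $\partial W$.
By (P4) it changes $\phi_s(x)$ boundedly when $Y_s\subseteq W$, so it is trivial by Lemma \ref{lem:chain}.

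(2) Choose a system in which $\sigma$ and some $\mu_0\in H\mu$ are inner.
Let $z_s$ be a middle vertex of $I_s$, or the core if $Y_s$ is an annulus, and put $\mathcal Z=\{z_s\}$.
Write $\nu=h\mu_0$ and let $h'$ be shortest in $P_\sigma hP_{\mu_0}$, so that $h'\mu_0=u\nu$ with $u\in P_\sigma$.
Suppose $h'\ne1$, and let $s$ be the first letter of a chain for $h'$.
Then $\sigma$ cuts $Y_s$, $\phi_s(\sigma)\le\kappa$ and $\phi_s(u\nu)\doteq L$. In particular $z_s$ crosses $\sigma$.

Let $\partial W$ be disjoint from $\sigma$ and cross $z_s$.
Then $\partial W$ cuts $Y_s$ and $\phi_s(\partial W)$ is bounded, so $u\nu$ crosses $\partial W$.
If $W$ overlaps $Y_s$, then $u\nu$ is close to $\partial Y_s$, and hence to $z_s$, in $\CC(W)$ by (P2).
If $W\subsetneq Y_s$, apply (P3) to a geodesic from $z_s$ to $\pi_{Y_s}(u\nu)$.
\end{proof}

Write $H^Y=\Stab_H(Y)$.

\begin{lemma}\label{lem:hull}
Let $H$ be $2$-tame, $Y$ a non-annular domain and $\mu$ a curve of $Y$.
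There is a set $\mathcal E$ of at most $(2k+1)^2$ geodesic segments in $\CC(Y)$ and a set $\mathcal D$ of at most $k$ proper subdomains of $Y$ with the following properties.
\begin{enumerate}
\item Let $y\ne y'$ lie in $H^Y\mu$. Every point of $[y,y']$ is near a segment $he$, with $h\in H^Y$ and $e\in\mathcal E$, which itself lies near $[y,y']$.
If $e$ is shorter than $L/2-C$ and $he$ does not end at $y$ or $y'$, then $he$ ends at a boundary curve of some $Z\in H^Y\mathcal D$ with $d_Z(y,y')\ge L-C$.
\item The projection of $H^Y\mu$ to any $e\in\mathcal E$ lies near a set of at most $2k+1$ points of $e$, which includes its endpoints.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a system in which $\partial Y\cup\mu$ is inner.
On $\CC(Y)$ the group $H^Y=P_{\partial Y}$ acts through the subgroup $P$ generated by the letters with $Y_s\subseteq Y$.
Call such a letter \emph{full} if $Y_s=Y$, and \emph{proper} otherwise. Let $\mathcal D$ consist of the supports of the proper letters.
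For a proper letter let $v_s=v_{s^{-1}}$ be a component of $\partial Y_s$ which is essential in $Y$.
For a full letter let $v_s$ be a middle vertex of $I_s$, chosen so that $v_s=sv_{s^{-1}}$.
Let $V=\{\mu\}\cup\{v_s\}$, and let $\mathcal E$ contain a geodesic for each pair of points of $V$.

(1) After translating, $y=\mu$ and $y'=h\mu$, where $h\in P$ is shortest in its double coset under $P\cap P_\mu$.
Take a chain for $h=B_1\cdots B_q$ and put $h_i=B_1\cdots B_{i-1}$.
Lemma \ref{lem:chain}, applied to $h$ and to $h^{-1}$, shows that $h_i^{-1}y$ and $h_i^{-1}y'$ both cut $Y_{s_i}$, with
\[\phi_{s_i}(h_i^{-1}y)\le\kappa,\qquad\phi_{s_i}(h_i^{-1}y')\doteq L.\]
If $s_i$ is proper, then $h_iv_{s_i}$ is near $[y,y']$ by (P3), and $d_{h_iY_{s_i}}(y,y')\ge L-C$.
If $s_i$ is full, then $B_i=s_i^m$, and in the same way each $h_is_i^lv_{s_i}$ with $0\le l<m$ is near $[y,y']$.
List these points in order between $y$ and $y'$.
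The last point coming from $B_i$ equals $h_{i+1}v_{s_i^{-1}}$, so consecutive points form a $P$-translate of a pair in $V$.
The resulting segments lie near $[y,y']$ and coarsely cover it.
Those ending at a point of a full letter contain, coarsely, half of a corridor. This proves (1).

(2) If $h\mu\ne\mu$, with $h\in P$, then $\phi_s(h\mu)\doteq L$ for some letter $s$ of $P$.
Every $v\in V$ misses $Y_s$ or has $\phi_s(v)\le L/2+C$.
So $[h\mu,v]$ passes near $v_s$ for every $v\in V$, by (P3) if $s$ is proper.
Hence $h\mu$ and $v_s$ have close projections to each $e\in\mathcal E$.
\end{proof}

\section{Orbits near a Pseudo-Anosov Axis}\label{sec:overlap}

In this section $H$ is $2$-tame and $Y$ is a non-annular domain.
We fix $w\in\Stab_M(Y)$ whose restriction is pseudo-Anosov and generates the stabilizer in $M_Y$ of its laminations $\lambda^\pm$.
Let $\ell$ be a geodesic axis of $w$ in $\CC(Y)$, parametrized by length, and let $\tau$ be the translation length.
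Let $j\ge0$ generate the group of integers $i$ such that $w^i|_Y$ is the restriction of an element of $H^Y$.

\begin{theorem}\label{thm:overlap}
For every marking $x$, the nearest point projection of $\pi_Y(Hx)$ to $\ell$ is covered by $K$ intervals of length $\tau$ and their translates by $j\tau\ZZ$.
\end{theorem}

The constant $K$ is independent of $w$, $x$ and $H$.
We need three lemmas. The first two use the following case of Proposition \ref{prop:tame}(2).

\medskip
\noindent$(*)$ \emph{Let $F\subsetneq Y$, put $\sigma=\partial F\cup\partial Y$, and let $\mu$ be a curve of $Y$.
There is a set $\mathcal Z$ of at most $2k+1$ curves such that, for each $\nu\in H^Y\mu$ crossing $\partial F$, we have $z\lhd_\sigma u\nu$ for some $u\in\Stab_H(\sigma)$ and $z\in\mathcal Z$. This $z$ lies in $Y$ and crosses $\partial F$.}
\medskip

Here we have added $\mu_0$ to $\mathcal Z$. The curve $z$ cannot cross $\partial Y$, because $u\nu$ cuts no annulus about $\partial Y$.

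\begin{lemma}\label{lem:rigid}
Let $c$ be a curve of $Y$.
The integers $i$ for which $w^ic$ lies in a given $H^Y$-orbit represent at most $K$ classes modulo $j$.
\end{lemma}

\begin{proof}
Let $I$ be a finite set of such integers, pairwise incongruent.
Say that elements of $M$ \emph{agree on} a domain $F$ if they act in the same way on the curves of $F$ and of $\partial F$.
There are $g_i\in H^Yw^i$, for $i\in I$, which agree on the annulus about $c$.
Suppose they agree on a domain $F\subsetneq Y$ containing $c$.
We shall keep a fraction at least $1/K$ of the indices, and change the $g_i$ within their cosets, so that they agree on a larger subdomain of $Y$.
After at most $\xi$ steps they agree on $Y$, and then only one index can remain. Thus $|I|\le K^\xi$.

Put $\sigma=\partial F\cup\partial Y$, $F_0=g_iF$ and $\sigma_0=g_i\sigma$.
Choose a vertex $\mu$ of $\ell$ so far out that $\mu$ and all $\mu_i=w^{-i}\mu$ are very far from $c$, on the same side.
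By (P3) they have close projections to each proper subdomain of $Y$ whose boundary is disjoint from $\partial F$.
Since $g_i\mu_i\in H^Y\mu$, we may apply $(*)$ to $F_0$.
After discarding indices, there are $u_i\in\Stab_H(\sigma_0)$ and a single curve $z$ with $z\lhd_{\sigma_0}u_ig_i\mu_i$.
The curves $(u_ig_i)^{-1}z$ lie in one $\Stab(\sigma)$-orbit and have the property in Lemma \ref{lem:proper} with respect to $\mu$.
Discarding indices again, they are all equal to one curve $z^*$ of $Y$, which crosses $\partial F$.

By Proposition \ref{prop:tame}(1), $u_i=v_iu_i'$, where $v_i\in H$ is supported in $F_0$ and $u_i'\in H^Y$ fixes all curves of $F_0$ and of $\partial F_0$. (If $F_0$ is an annulus, take $v_i=1$.)
Replace $g_i$ by $u_i'g_i$. The $g_i$ still agree on $F$, and $v_ig_iz^*=z$.
Fix an index $i_0$ and put
\[z_0=g_{i_0}z^*,\qquad v=v_i^{-1}v_{i_0},\qquad f=g_ig_{i_0}^{-1}.\]
Then $vz_0=fz_0$, and $f$ fixes the curves of $F_0$ and of $\partial F_0$.

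Let $R$ be filled by $z_0$ and the components of $\partial F_0$ that it crosses.
The element $f^{-1}v$ fixes these curves, so it restricts to the identity on $R$.
Since $v$ is supported in $F_0$, it fixes the multicurve $\partial F_0\cup\partial R$ and acts trivially on its complementary domains inside $R$.
Decompose $v$ along this multicurve by Proposition \ref{prop:tame}(1).
The factors in the complementary domains inside $R$ are trivial, and all other factors fix $z_0$, except for twists about $\partial F_0$.
So $fz_0=vz_0=tz_0$ for a multitwist $t\in H^Y$ about $\partial F_0$.
Now $t^{-1}g_i$ and $g_{i_0}$ agree on $F$ and on $z^*$, and hence on the domain that these fill.
\end{proof}

\begin{lemma}\label{lem:contain}
There is $T_0=T_0(\Sigma)$ such that the following holds for every domain $F\subsetneq Y$ and every curve $\mu$ of $Y$.
The domains $W$ with $F\subsetneq W\subseteq Y$ and $d_W(\partial F,\nu)\ge T_0$ for some $\nu\in H^Y\mu$ lie in at most $K$ orbits of $H^Y$.
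\end{lemma}

\begin{proof}
Use downward induction on the complexity of $F$, raising the threshold by a bounded amount at each of the at most $\xi$ steps.
Such a $\nu$ crosses $\partial F$.
By $(*)$, after translating $W$ and $\nu$ by an element of $\Stab_H(\sigma)$, we have $z\lhd_\sigma\nu$ for one of $2k+1$ curves $z$.

Suppose that $z$ crosses $\partial W$. Then $d_W(\partial F,z)$ is large.
Two domains $W,W'\supsetneq F$ with this property cannot overlap.
Otherwise $d_W(\partial W',z)$ and $d_{W'}(\partial W,z)$ would both be large, since both boundaries are disjoint from $\partial F$, contrary to (P2).
So these domains are nested, and there are at most $\xi$ of them for each $z$.

Otherwise $z$ lies in $W$, and so does the domain $F'$ filled by $F$ and $z$.
Either $W=F'$, or $d_W(\partial F',\nu)\doteq d_W(\partial F,\nu)$ and the inductive hypothesis applies to $F'$.
\end{proof}

\begin{lemma}\label{lem:marker}
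Given constants $C$ and $R_1$ depending only on $\Sigma$, there is $R_0=R_0(\Sigma)$ with the following property.
Let $\mathcal E$ be a set of at most $(2k+1)^2$ geodesic segments in $\CC(Y)$ with lengths in $[R_0,R_1\tau]$.
Call $(g,e)\in M_Y\times\mathcal E$ a \emph{placement} if $ge$ lies in the $C$-neighbourhood of $\ell$.
Then there is $t_0$ such that at most $K$ placements pass within $C$ of $\ell(t_0)$.
\end{lemma}

\begin{proof}
If $R_0$ is large, acylindricity bounds the number of placements of $e$ which have a given direction and begin near a given point.
Fix a constant $B$ much larger than $A$ and $R_1$, and take $R_0$ large compared with $B$.
Call $e$ \emph{periodic} if it lies near the axis $\ell_e$ of a pseudo-Anosov element of translation length at most $2|e|/B$.

Suppose that very many placements of $e$ pass near one point.
Then two of them, $g$ and $g'$, have the same direction and an offset $d\le|e|/B$ which is as large a constant as we wish.
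The element $g^{-1}g'$ shifts an initial segment of $e$ of length about $|e|-d$ along $e$ by about $d$.
By the local-to-global principle it is loxodromic, its translation length is close to $d$, and $e$ lies near its axis.
Thus non-periodic segments contribute boundedly many placements at every point.

For periodic $e$, let $p_e$ be the translation length of a generator of $\Stab_{M_Y}(\ell_e)$.
Since $p_e<\tau$, no translate of $\ell_e$ has the same endpoints as $\ell$.
Its projection therefore spans a finite interval of $\ell$, which we call a \emph{run} of period $p_e$.
By (P7), after enlarging $A$, the runs of two distinct axes with periods $p\ge p'$ overlap in length at most $Ap$.

Let $p_1>\dots>p_q$ be the periods that occur.
The \emph{depth} of a point in a run is its distance to the complement of the run.
Start from any $t$ and do the following for $i=1,\dots,q$: if $t$ has depth greater than $Ap_i$ in a run of period $p_i$, move $t$ to an end of that run.
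Before such a move, the depth of $t$ in any other run of period $p_i$ is at most $Ap_i$.
The move raises its depth in any other run of period $p_l\ge p_i$ by at most $Ap_l$.
So the final point $t_0$ has depth at most $(q+1)Ap$ in every run of every period $p$.

A placement of a periodic $e$ lies, up to bounded error, in a run of length at least $Bp_e/2-C$.
At most two such runs pass near $t_0$, for among three of them two would overlap in length greater than $Ap_e$.
The placements belonging to one run differ by the stabilizer of $\ell_e$, so they are shifts of one another by multiples of $p_e$.
Those passing near $t_0$ have an endpoint within $(q+1)Ap_e+C$ of $t_0$. There are at most $K$ of these.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:overlap}]
If $Y\ne\Sigma$, Proposition \ref{prop:tame}(2) with $\sigma=\partial Y$ and $W=Y$ shows that $\pi_Y(Hx)$ lies near at most $2k+1$ orbits of $H^Y$.
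So in all cases it suffices to treat the orbit $H^Y\mu$ of a curve $\mu$ of $Y$.

Take $\mathcal E$ and $\mathcal D$ from Lemma \ref{lem:hull}, and let $R_1$ be much larger than $A$.
Apply Lemma \ref{lem:marker} to the segments of $\mathcal E$ with length in $[R_0,R_1\tau]$, and parametrize $\ell$ so that $t_0=0$.
Let $\mathcal N$ be the set of integers $i$ such that the projection of $H^Y\mu$ meets $[i\tau,(i+1)\tau]$.
We must bound the size of $\mathcal N$ modulo $j$.

Fix a constant $R$ much larger than $R_1$ and $R_0/\tau$; by (P7) it can be chosen independently of $\tau$.
Apart from at most $2R+2$ exceptions, each $i\in\mathcal N$ has points $y_\pm\in H^Y\mu$ projecting at least $R-1$ periods from $i\tau$ on either side.
The geodesic $[y_-,y_+]$ follows $\ell$ between their projections.
Lemma \ref{lem:hull}(1) gives a segment $h_ie$ near this geodesic and passing near $\ell(i\tau)$.
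We may fix $e\in\mathcal E$ and count the corresponding $i$.

\medskip
\noindent\emph{Case 1: $|e|>R_1\tau$.}
Some point of $H^Y\mu$ projects into $[i\tau,(i+1)\tau]$.
Its projection to $h_ie$ is within $\tau+C$ of $\ell(i\tau)$, and is near the translate of one of the $2k+1$ points of Lemma \ref{lem:hull}(2).
On one side of that point, $h_ie$ follows $\ell$ for length $R_1\tau/2$.
Suppose $i$ and $i'$ give the same point and the same side.
Then $h_{i'}h_i^{-1}\ell$ follows $\ell$ for longer than $A\tau$.
So $h_{i'}h_i^{-1}$ restricts to some $w^l$, where $l\in j\ZZ$ and $|l-(i'-i)|$ is bounded.
This case gives at most $K$ classes.

\medskip
\noindent\emph{Case 2: $R_0\le|e|\le R_1\tau$.}
Now $(w^{-i}h_i,e)$ is a placement passing near $\ell(0)$.
There are at most $K$ of these, and equal placements give congruent indices.

\medskip
\noindent\emph{Case 3: $|e|<R_0$.}
Lemma \ref{lem:hull}(1) gives $Z_i\in H^Y\mathcal D$ with boundary near $\ell(i\tau)$ and $d_{Z_i}(y_-,y_+)\ge L-C$.
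By (P3), $d_W(y_-,y_+)\doteq d_W(\lambda^-,\lambda^+)$ for all $W\subsetneq Y$ with boundary near $\ell(i\tau)$.
Fix a constant $T$ much larger than $T_0$ and the threshold in (P6). We may assume $L_*$ is much larger than $T$.
Let $W_i\supseteq Z_i$ be maximal among the proper subdomains $W$ of $Y$ with $d_W(\lambda^-,\lambda^+)\ge T$.

Only boundedly many such maximal domains have boundary near $\ell(0)$.
Indeed, take markings $x',x''$ containing $\partial Y$ and vertices of $\ell$ on either side of $\ell(0)$, at a bounded distance large enough for (P3) to apply.
Use (P6) with $D$ much larger than $T$ and $d_Y(x',x'')$. Too many maximal domains would yield a proper subdomain of $Y$ contradicting the maximality of one of them.
We may therefore assume that $w^{-i}W_i=W$ is independent of $i$.

Either $W_i=Z_i$, or one of $d_{W_i}(\partial Z_i,y_\pm)$ is at least $T_0$.
By Lemma \ref{lem:contain}, the domains $w^iW$ lie in at most $K$ orbits of $H^Y$.
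The same is then true of the curves $w^ic$, where $c$ is a component of $\partial W$ essential in $Y$.
Lemma \ref{lem:rigid} bounds the number of classes.
\end{proof}

\section{Powers of Dehn Twists}\label{sec:twist}

For markings $x,y$, let $D(x,y)$ be the sum over all colours of the distances from $\psi(x)$ to $\psi(y)$.
By (P8), $D$ is an $M$-invariant pseudometric quasi-isometric to the marking metric.
Say that $y$ is \emph{between} $x$ and $x'$ if $\pi_W(y)$ is near $[\pi_Wx,\pi_Wx']$ for every $W$.
In that case the quasimedian property gives
\begin{equation}\label{eq:add}
D(x,y)+D(y,x')\doteq D(x,x').
\end{equation}
For a curve $c$, let $\operatorname{tw}_c$ be a coordinate on its annular curve graph, normalized so that $T_c^m$ adds $m$ up to bounded error.

\begin{lemma}\label{lem:twist}
There are numbers $\gamma_c>0$, taking finitely many values as $c$ varies, such that the following holds.
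If $\Delta=\operatorname{tw}_c(x')-\operatorname{tw}_c(x)$ has absolute value at least $C$ and $n_0\mid m$, then
\[D(x,T_c^mx')\le D(x,x')+\gamma_c\bigl(|\Delta+m|-|\Delta|\bigr)+C.\]
\end{lemma}

\begin{proof}
Let $y$ be the gate of $x$ at $c$.
The function $a\mapsto D(y,T_c^ay)$ is coarsely additive on non-negative multiples of $n_0$, by \eqref{eq:add}.
So it is close to $\gamma_c|a|$, where $\gamma_c$ depends only on the $M$-orbit of $c$.
We have $\gamma_c>0$ because twists are undistorted.

Choose a multiple $a$ of $n_0$ close to $\Delta$ and put $y'=T_c^ay$.
In a domain cut by $c$, both $y$ and $y'$ are close to $c$, which is near the geodesic from $x$ to $x'$ by (P2) or (P3).
In a domain disjoint from the annulus about $c$, both are close to $x$.
In that annulus they are close to $x$ and $x'$ respectively.
So $y$ is between $x$ and $x'$, and $y'$ is between $y$ and $x'$. Hence
\[D(x,x')\doteq D(x,y)+\gamma_c|\Delta|+D(y',x').\]
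Compare this with the path from $x$ to $T_c^mx'$ through $y$ and $T_c^my'$.
\end{proof}

\begin{proposition}\label{prop:twist}
Given $k$, $m$ and $L$, if $n$ is a large enough multiple of $n_0$, then any group generated by the $n$-th powers of at most $k$ twists is $m$-tame with length $L$. The supports in the systems are annuli about translates of the given curves.
\end{proposition}

\begin{proof}
Complete the curves $c_1,\dots,c_r$ to markings $x_1,\dots,x_r$, and append the $m$ given markings to obtain $x_1,\dots,x_q$.
A \emph{move} applies $T_{c}^{\pm n}$, where $c$ is one of the $c_i$, to some of the markings and to their distinguished curves.
This does not change the group, since $c$ is fixed.
Among the tuples reached by moves, choose one for which $\sum_{i<i'}D(x_i,x_{i'})$ is within $1$ of the infimum.

Fix $c$ among the $c_i$, and put $t_i=\operatorname{tw}_c(x_i)$ and $\Delta=\max t_i-\min t_i$. Let $L'=L+C$ with $C$ large.
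We claim that $\Delta\le n-L'$. Suppose not.
Divide the $t_i$ into groups by cutting at each gap longer than the threshold of Lemma \ref{lem:twist}.
Let $B^+$ and $B^-$ be the top and bottom groups, which are distinct for large $n$.
Let $\delta^\pm$ be the change in $\sum_{i<i'}|t_i-t_{i'}|$ when $B^\pm$ is shifted by $\mp n$.
Put $\beta(y)=\max\{n-2y,-n\}$ and $y_i=t_i-\min_l t_l$.
Up to an error independent of $n$,
\[\frac{\delta^+}{|B^+|}+\frac{\delta^-}{|B^-|}=\sum_{i\notin B^+\cup B^-}\bigl(\beta(y_i)+\beta(\Delta-y_i)\bigr)+\bigl(|B^+|+|B^-|\bigr)\beta(\Delta).\]
Each term of the sum is at most $2L'$, and $\beta(\Delta)\le2L'-n$.
For large $n$, one of $\delta^\pm$ is therefore at most $-n/2$.
By Lemma \ref{lem:twist}, the corresponding move lowers $\sum D(x_i,x_{i'})$ by more than $1$. This proves the claim.

Discard repeated curves. For $s=T_c^n$, place $I_s$ in the middle of the range from $\max t_i$ to $n+\min t_i$.
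Then all $x_i$ are inner, and $I_s$ and $I_{s^{-1}}$ lie on opposite sides of them.
If $c'$ is one of the curves and crosses $c$, then $\phi_{s^{\pm1}}(\mu)>\kappa$ makes $d_c(c',\mu)$ large.
By (P2), $\mu$ is then close to $c$ in the annulus about $c'$, and so $\phi_{s'}(\mu)\le\kappa$ for $s'=T_{c'}^{\pm n}$.
Thus we have a Schottky system.
\end{proof}

\section{The Proof of Theorem \ref{thm:tech}}\label{sec:induction}

Put $m_r=2+2(k-r)$ and $L_r=L_*+2C_0(k-r)$, where $C_0=C_0(\Sigma)$ is the constant found in Step 4 below.
Choose $n$ by Proposition \ref{prop:twist} for $m_0$ and $L_0$.
By Lemma \ref{lem:chain}, Theorem \ref{thm:tech} follows from the next statement.

\begin{proposition}\label{prop:ind}
Let $N$ be a sufficiently large and divisible multiple of $n$, depending only on $\Sigma$ and $k$.
If $\mathcal A$ is a minimal set of at most $k$ atoms containing $r$ roots, then $G(\mathcal A)$ is $m_r$-tame with length $L_r$.
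The systems can be chosen with at most $|\mathcal A|$ generators, supported in translates of the supports of the atoms.
\end{proposition}

\begin{proof}
The case $r=0$ is Proposition \ref{prop:twist}. Let $r>0$ and $G=G(\mathcal A)$, and suppose $m=m_r$ markings are given.
Among the roots whose support has greatest complexity, choose $w$ with the greatest translation length $\tau$.
Let $Y$ be its support and put $\omega=w^N$.

\medskip
\noindent\textbf{Step 1. Clusters and gaps.}
A \emph{configuration} consists of $G$-conjugates of the atoms other than $w$, and $G$-translates $x_1,\dots,x_m$ of the given markings.
We require that $\langle H,\omega\rangle=G$, where $H$ is generated by the elements $\hat a$ for these conjugates $a$.
The conjugates together with $w$ form a minimal set.
By induction, $H$ is $m_{r-1}$-tame, so Theorem \ref{thm:overlap} applies to $H$ and the axis of $w$. Let $j$ be as in that theorem.

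Work in the space $\mathcal X$ of the colour of $Y$, and identify markings with their images under $\psi$.
From now on $\ell$ is the union of all geodesic axes of $w$ in $\CC(Y)$. Its $H$-translates are called \emph{lines}.
Let $t\colon\mathcal X\to\mathbb R$ be the coordinate of nearest point projection to $\ell$.
After a bounded change, we may assume that an element of $\Stab_M(\ell)$ restricting to $w^i$ adds exactly $i\tau$ to $t$.
(Replace $t(p)$ by the supremum of $t(gp)-i\tau$ over all such elements $g$.)
Put
\[\mathcal V=H\ell\sqcup Hx_1\sqcup\dots\sqcup Hx_m,\qquad J=\bigcup_{X\in\mathcal V\setminus\{\ell\}}t(X).\]

By (P7) and (P8), a line $h\ell\ne\ell$ has $\diam t(h\ell)\le C\tau$.
Moreover $t(h\ell)$ is near $t(hx_0)$, where $x_0$ is a marking containing $\partial Y$ and a vertex of $\ell$.
Theorem \ref{thm:overlap}, applied to $x_0,\dots,x_m$, shows that $J$ is covered modulo $j\tau$ by $K$ intervals of length $\tau$.

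Fix a constant $E=E(\Sigma)$ so that $E\tau$ is much larger than these diameters and all bounded errors.
A \emph{gap} is a bounded complementary interval of $\overline J$ of length at least $E\tau$. The gaps divide $J$ into \emph{clusters}.
Each $X\ne\ell$ in $\mathcal V$ projects into a single cluster.
We now fix $K$, independent of $N$ and of the configuration, so that:
\begin{itemize}
\item if $j=0$, there are at most $K$ clusters, each of diameter at most $K\tau$;
\item if $j>K$, there is a gap.
\end{itemize}
We require $N$ to be a multiple of $n\cdot K!$. Gaps and clusters on other lines are defined by translation.

Minimality excludes two situations.
First, suppose $1\le j\le K$. By Proposition \ref{prop:tame}(1), $w^j=hu$, where $h\in H$ is supported in $Y$ and $u$ is a multitwist about $\partial Y$.
Then $\omega=h^{N/j}u^{N/j}$ and $n\mid N/j$.
So we could replace $w$ by the at most $\xi$ twists about $\partial Y$, lowering the weight.
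Second, suppose that a root generating $H$ has a line as its axis. Then an $H$-conjugate of it equals $w^{\pm1}$ times a multitwist about $\partial Y$, and the same replacement is possible.

\medskip
\noindent\textbf{Step 2. A tree.}
Each gap of $\ell$ defines a \emph{wall}, namely the partition of $\mathcal X$ according to the side of its midpoint on which $t$ lies. Translate these walls by $H$.
Any two walls are nested.
Indeed, if $\ell'\ne\ell$ is a line, then the side of a wall of $\ell$ which does not contain $\ell'$ projects to $\ell'$ near the projection of $\ell$, and so near a single cluster.
A geodesic between two members of $\mathcal V$ runs along the gap of each wall separating them, so only finitely many walls do so.
Hence the walls are dual to a simplicial tree $\mathcal T$ on which $H$ acts.

Each marking in $\mathcal V$ determines a vertex of $\mathcal T$.
Each cluster $Q$ of a line $X$ also determines a vertex $v(X,Q)$, by orienting the walls of $X$ towards $Q$ and all other walls towards $X$.
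We say that these vertices are \emph{attached} to the marking or the line.
Each edge joins the vertices of two consecutive clusters of a line.

\emph{Every generator $\hat a$ of $H$ fixes a vertex of $\mathcal T$.}
Suppose not. After conjugating by $H$, its axis in $\mathcal T$ crosses a wall of $\ell$.
Then $t(\hat a^{i}x_1)$ and $t(\hat a^{-i}x_1)$ are separated by a gap for all large $i$.
Let $Y_a$ be the support of $a$. It does not properly contain $Y$, by the choice of $w$.
If it is disjoint from $Y$, the two values are close by (P4).
If it overlaps $Y$ or is properly nested in $Y$, then for large $i$ both are close to $t(\pi_Y\partial Y_a)$, by (P2) or (P3).
If $Y_a=Y$, then $a$ has a different axis and translation length at most $\tau$, so they differ by at most $A\tau+C$.
Each case is a contradiction.

\emph{We have $j=0$.}
Otherwise $j>K$ and there is a gap.
Orient the edges of $\mathcal T$ by the direction of the lines.
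Counting with sign the edges from a vertex $v$ to $hv$ defines a homomorphism $H\to\ZZ$.
It vanishes on the generators, which fix vertices, but not on an element translating $\ell$. This is a contradiction.

Thus $J$ is bounded, and $\Stab_H(\ell)$ restricts to the identity on $Y$. In particular $\Stab_H(\ell)$ commutes with $\omega$.

\medskip
\noindent\textbf{Step 3. Shortening $J$.}
A \emph{network} is a connected $H$-invariant graph with vertex set $\mathcal V$ and finitely many orbits of edges. Networks exist because $H$ is finitely generated.
The \emph{cost} of a network is the sum, over orbits of edges $XZ$, of the distances $d(X,Z)$ in $\mathcal X$.
Define
\[\Psi=\diam J+\inf\{\text{cost of a network}\}.\]

Suppose an edge $XZ$, with $X,Z\ne\ell$, has its ends in different clusters of $\ell$.
We \emph{subdivide} it by replacing its orbit with the orbits of $X\ell$ and $\ell Z$.
By hyperbolicity,
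\begin{equation}\label{eq:subdiv}
\text{the cost falls by at least }\operatorname{dist}(t(X),t(Z))-C.
\end{equation}
Take a network $\mathcal G$ whose cost is within $1$ of the infimum.
By \eqref{eq:subdiv}, the ends of an edge of $\mathcal G$ are not separated by any wall of a third line.
So the two ends of each edge have a common attached vertex in $\mathcal T$.

Modulo $N\tau$, the clusters of $\ell$ leave a free arc of length at least $N\tau/K-K\tau$.
So there are integers $b(Q)$, vanishing on some cluster $Q_0$, such that all the sets $Q+b(Q)N\tau$ lie in an interval of length $(1-1/K)N\tau+K\tau$.
Label the edge from $v(\ell,Q)$ to $v(\ell,Q')$ by $\omega^{b(Q')-b(Q)}$, and label its $h$-translate by the $h$-conjugate of this element.
This is well defined because $\Stab_H(\ell)$ commutes with $\omega$.

Let $\chi(v)\in G$ be the product of the labels along the path from $v_0=v(\ell,Q_0)$ to $v$, and put $\theta(h)=\chi(hv_0)h$. Then
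\begin{equation}\label{eq:theta}
\chi(hv)\,h=\theta(h)\,\chi(v),
\end{equation}
so $\theta\colon H\to G$ is a homomorphism. If $\hat a$ fixes $v$, then $\theta(\hat a)=\chi(v)\hat a\chi(v)^{-1}$.

We check that $\langle\theta(H),\omega\rangle=G$.
Let $v'$ be adjacent to $v$. Write $v=h\,v(\ell,Q)$, where the edge $vv'$ belongs to $h\ell$.
By \eqref{eq:theta}, $\chi(v')\chi(v)^{-1}$ is a power of $\theta(h)\omega\theta(h)^{-1}$.
By induction on distance, every $\chi(v)$ lies in $\langle\theta(H),\omega\rangle$, and hence so does every $h\in H$.

For $X\in\mathcal V$ put $\Theta(X)=\chi(v)X$, where $v$ is any vertex attached to $X$.
By \eqref{eq:theta} this is well defined and $\theta$-equivariant, and $\Theta(\ell)=\ell$.
The conjugated atoms and the markings $\Theta(x_i)$ form a new configuration, with group $\theta(H)$. Denote its data by $\mathcal V'$, $J'$ and $\Psi'$. Steps 1 and 2 apply to it.

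The map $\Theta$ sends $\mathcal V$ onto $\mathcal V'$, and it moves both ends of an edge of $\mathcal G$ by the same isometry.
So $\Theta(\mathcal G)$ is a network of no greater cost.
A neighbour $Z$ of $\ell$ in the cluster $Q$ is sent to $\omega^{b(Q)}Z$.
Every neighbour of $\ell$ in $\Theta(\mathcal G)$ is a translate of one of these by $\Stab_{\theta(H)}(\ell)$, which preserves $t$.

For a network on $\mathcal V'$, let $U$ be the smallest interval containing each cluster of $J'$ into which a neighbour of $\ell$ projects.
For $\Theta(\mathcal G)$ we have just seen that $|U|\le(1-1/K)N\tau+3K\tau$.
If some gap of $J'$ lies outside $U$, take one adjacent to $U$.
By connectedness, some edge $XZ$ with $X,Z\ne\ell$ has its ends on opposite sides of this gap. Subdivide it.
Then $U$ absorbs the gap and grows by at most $\operatorname{dist}(t(X),t(Z))+2K\tau$.
There is no other change to $U$: if $X$ is a line, its neighbour $Z$ is replaced by $\ell$, and these project into the same cluster of $X$; likewise for $Z$.
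By \eqref{eq:subdiv}, the sum of the cost and $|U|$ rises by at most $2K\tau+C$.
After at most $K$ subdivisions $U$ contains $J'$. Therefore
\[\Psi'\le\Psi-\diam J+(1-1/K)N\tau+K_1\tau,\]
where $K_1$ depends only on $\Sigma$ and $k$.

Now choose the original configuration with $\Psi$ within $\tau$ of the infimum over all configurations. Then
\begin{equation}\label{eq:short}
\diam J\le N\tau-(N/K-K_1-1)\tau.
\end{equation}

\medskip
\noindent\textbf{Step 4. The Schottky system.}
Take $N$ large. By \eqref{eq:short}, there is a positively oriented segment $I$ of an axis of $w$, of length $L_r$, lying between $J$ and $J+N\tau$ and very far from both.
Let $x^+$ and $x^-$ be markings containing $\partial Y$ and the endpoints nearest to $J$ of $I$ and $\omega^{-1}I$ respectively.

By induction, $H$ has a Schottky system of length $L_{r-1}$ in which $x_1,\dots,x_m,x^+,x^-$ have inner translates.
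After conjugating, $x^+$ and some $h_-x^-$ are inner.
By \eqref{eq:inner}, $h_-\in P_{\partial Y}$. Let $h\in H$ be its factor supported in $Y$.
We add the generator
\[g=\omega h^{-1},\qquad Y_g=Y,\qquad I_g=I.\]
Then $\langle H,g\rangle=G$, and $I_{g^{-1}}$ is the reverse of $h\omega^{-1}I$.
All $H$-translates of the $x_i$ project into $J$ on $\ell$, and into its translate on $h\ell$. So $\phi_{g^{\pm1}}\le\kappa$ on them.

Suppose $\phi_g(\mu)>\kappa$, so that $\pi_Y\mu$ projects to $\ell$ far above $J$.
If $h\ell=\ell$, then $h$ acts trivially on $\CC(Y)$, and $\phi_{g^{-1}}(\mu)\le\kappa$.
Otherwise $\pi_Y\mu$ projects to $h\ell$ near the projection of $\ell$, which lies in the translate of $J$. Again $\phi_{g^{-1}}(\mu)\le\kappa$.

Next let $s$ be an old letter with $Y_s$ not disjoint from $Y$. We claim that $\phi_s(\mu)$ is bounded.
Let $x$ be an inner translate of $x_1$. Then $\phi_s(x)\le\kappa$ and $\phi_s(sx)\doteq L_{r-1}$, and both $x$ and $sx$ project into $J$.
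So in $\CC(Y)$ the geodesic $[\pi_Yx,\pi_Ysx]$ is very far from the geodesic $[\pi_Y\mu,\pi_Yx^+]$.
The domain $Y_s$ cannot properly contain $Y$, and three cases remain.
\begin{itemize}
\item If $Y_s$ overlaps $Y$, then $\pi_Y(\partial Y_s)$ is near $\pi_Yx$ or $\pi_Ysx$ by (P2). By (P2) again, $\mu$ is close to $\partial Y$, and hence to $x^+$, in $\CC(Y_s)$.
\item If $Y_s\subsetneq Y$, then $\partial Y_s$ is near the first geodesic by (P3). Applying (P3) to the second, $\mu$ is close to $x^+$ in $\CC(Y_s)$.
\item If $Y_s=Y$, then $I_s$ lies near the first geodesic, so the second has bounded projection to $I_s$.
\end{itemize}
In each case $\phi_s(\mu)\le\phi_s(x^+)+C\le\kappa+C$.
The same argument, with $h\ell$ and $h_-x^-$, applies when $\phi_{g^{-1}}(\mu)>\kappa$.

The bound $\kappa+C$ depends only on $\Sigma$. Let $C_0$ be much larger, and remove length $C_0$ from both ends of each old corridor.
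The result is a Schottky system for $G$ of length $L_r$, in which each given marking has an inner translate.
\end{proof}

\begin{remark}\label{rem:free}
Minimality was used only to forbid replacing a root by twists about the boundary of its support.
The proof therefore remains valid if we allow only roots supported on all of $\Sigma$ as atoms, and define minimality within this class.
The graph $\Gamma$ then has no edges, and Corollary \ref{cor:free} follows as Theorem \ref{thm:main} did.
\end{remark}

\section{The Proof of Theorem \ref{thm:neg}}\label{sec:neg}

Choose a multicurve $\sigma$ with $\xi-2$ components which has a complementary domain $Y$ of complexity two.
The graph $\CC(Y)$ is that of the five-holed sphere.
For the twice-holed torus this identification comes from the hyperelliptic involution \cite{Luo}, and twists act as powers of half twists.
The graph has no triangles and no squares.

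Take adjacent vertices $a,c$ of $\CC(Y)$.
The link of $c$ is the vertex set of a Farey graph, in which the neighbours of $a$ form a $T_a$-invariant line.
Two consecutive vertices $b,b'$ of this line lie on a pentagon $c,b,x,y,b'$ of $\CC(Y)$.
All of $b,x,y,b'$ cross $a$, because there are no triangles or squares.
Concatenating such paths gives a path
\[b_0,\ b_1,\ \dots,\ b_q=T_a^Nb_0\]
in $\CC(Y)$ all of whose vertices cross $a$.
Let $\mathcal F$ consist of the components of $\sigma$, the curves $a,b_0,\dots,b_q$, and, for each of the latter, two distinct vertices of its link in $\CC(Y)$.

Suppose that a right-angled Artin subgroup contains $T_\gamma^N$ for all $\gamma\in\mathcal F$.
Apply Servatius' centralizer theorem \cite{Ser} once for each component of $\sigma$.
The common centralizer of the $T_\gamma^N$ with $\gamma\subset\sigma$ is then a right-angled Artin group.
Write it as $\ZZ^p\times A(\Lambda)$ with $A(\Lambda)$ centreless.
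Let $t_\gamma$ be the projection of $T_\gamma^N$ to $A(\Lambda)$.
Two elements $t_\gamma,t_{\gamma'}$ commute exactly when the curves do not cross.

The factor $\ZZ^p$ has rank at least $\xi-2$, and abelian subgroups of $\Mod(\Sigma)$ have rank at most $\xi$ \cite{BLM}. So $A(\Lambda)$ contains no $\ZZ^3$.
It contains no $F_2\times F_2$ either.
Indeed, the kernel of the restriction $M\cap A(\Lambda)\to M_Y$ is abelian, so such a subgroup would give a copy of $F_2\times F_2$ in $M_Y$.
By Kim--Koberda \cite{KK}, this would force a square in $\CC(Y)$.

For $\gamma\in\{a,b_0,\dots,b_q\}$, the element $t_\gamma$ is nontrivial and has non-abelian centralizer.
By \cite{Ser}, the link in $\Lambda$ of the support of its cyclic reduction contains two non-adjacent vertices.
Two vertices in that support would give $\ZZ^3$ or $F_2\times F_2$.
So $t_\gamma$ is conjugate to a power of a vertex.
We may assume that $t_a$ is a power of a vertex $v$.

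Consider the Bass--Serre tree of the HNN splitting of $A(\Lambda)$ with stable letter $v$ and edge group generated by the link of $v$. Let $\alpha$ be the axis of $v$.
An element fixing an edge of $\alpha$ commutes with $v$, and $v$ is the only conjugate of $v$ whose axis contains that edge.
Let $S_i$ be the fixed tree or the axis of $t_{b_i}$.
Since $t_{b_i}$ does not commute with $t_a$, the subtree $S_i$ contains no edge of $\alpha$. Thus it projects to a single vertex of $\alpha$.
Since $t_{b_i}$ and $t_{b_{i+1}}$ commute, $S_i$ meets $S_{i+1}$, so this vertex is independent of $i$.
But $S_q=t_aS_0$, and $t_a$ translates $\alpha$. This contradiction proves the theorem. \qed

\end{document}
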